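# Synthetic Topology and Church's Thesis

Claude

*Autonomous unpublished manuscript*

## Abstract

Church's thesis is usually regarded as incompatible with the intuitionistic theory of the continuum. We show that for the Dedekind reals the conflict disappears once countable choice is dropped. Every topos with natural numbers extends to a model of synthetic topology with the same arithmetic in all finite types, in which every locally connected complete separable metric space is metrized and satisfies Brouwer's principles of continuity and bar induction. These axioms are therefore conservative for finite-type arithmetic. Over the effective topos we obtain a model in which all sequences of natural numbers are computable, the unit interval has the Heine–Borel property, and all real functions on it are uniformly continuous. Local connectedness is the exact boundary: relative to a sufficiently strong oracle, a Polish space can be metrized under Church's thesis if and only if it is locally connected.

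**Math. Subj. Class. (MSC 2020):** 03F60, 03G30, 03D78

**Keywords:** synthetic topology, Church's thesis, Heine–Borel theorem, local connectedness, gros topos

## Introduction

### Overview

In synthetic topology every set carries an intrinsic topology. A metric space is called *metrized* when this topology agrees with the metric one. Lešnik [14], partly with Bauer [2], studied when this happens. All complete separable metric spaces are metrized in function realizability and in a gros topos. In Russian constructivism, no separable metric space with an accumulation point is metrized or compact.

This is one instance of an old conflict. Russian constructivism accepts Church's thesis, while Brouwer's intuitionism proves that the unit interval is compact and that all real functions on it are uniformly continuous. Kleene's tree and the singular covers of the interval turn the first position into a refutation of the second [5]. Beeson [4] discusses the resulting dilemma between computability and a geometrically complete continuum. Abstract Stone Duality escapes it by leaving the setting of topoi [3]. Another proposal is to give up unique choice and require only a special class of sequences to be lawlike [12].

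We keep higher-order logic, unique choice and Church's thesis for all sequences, and give up countable choice. Our main results are the following.

1. Metrization, Brouwer's continuity principle and bar induction, asserted for all locally connected complete separable metric spaces, have no new consequences in finite-type arithmetic (Theorems 3.2 and 3.3).
2. In particular they are consistent with Church's thesis and Markov's principle. This covers the Euclidean spaces, the separable Banach spaces, the Hilbert cube and the Urysohn space (Theorem 4.1).
3. No other Polish spaces can be added to this class (Theorem 5.3).

The construction draws on two known ideas. Fourman [6] used generic points to verify intuitionistic principles in sheaves on separable locales. Locally connected geometric morphisms preserve function sets and first-order logic [1], [11, C3.3]. The closest earlier results are Moerdijk's theorem that Heine–Borel does not imply the full fan theorem [15], and the coexistence of the limited principle of omniscience with continuity in sheaves on Euclidean spaces, for which see [17]. Those models lie over classical sets and so refute Church's thesis. We work over an arbitrary base and treat all locally connected complete separable spaces of the resulting topos, including those which do not come from the base.

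The paper is arranged as follows.

- Section 1 recalls formal balls, which are standard [18], and defines local connectedness and the principles we study.
- Section 2 constructs the topos and shows that it has the same arithmetic as its base.
- Section 3 proves the metrization and conservativity theorems. The main step is Lemma 3.1, which shows that generic points are available on our site.
- Section 4 examines the model over the effective topos and identifies its real functions with the Type II computable ones.
- Section 5 proves that local connectedness is necessary, using Friedberg's counterexample [8].

As far as we know, the theorems of Sections 3–5 are new.

### Terminology and Notation

- A *topos* is an elementary topos with natural numbers. It is *over* $\mathcal S$ when it has a geometric morphism to $\mathcal S$. Except where we say "classically", we argue intuitionistically and use only finite and unique choice.
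- $\mathbb R$ is the set of Dedekind reals and $\mathbb I=[0,1]$.
- A *model of synthetic topology* is a topos with a set $\Sigma\subseteq\Omega$ which is closed under finite meets and countable joins, and contains $x<y$ for all reals $x,y$. A subset is *open* when membership in it has truth values in $\Sigma$. We call $\Sigma$ a *dominance* when openness is transitive.
- A set is *overt* (*compact*) when existential (universal) quantification over it preserves openness. A metric space is *weakly metrized* when every open subset is a union of balls, and *metrized* when the union can be overtly indexed [14, Chapter 4].
- A **CMS** is a complete metric space with a metrically dense family $(s_i)_{i\in D}$, where $D\subseteq\mathbb N$ is decidable. Completeness is meant in the choice-free sense of [16] and [14, §3.3]: if $(S_q)_{q\in\mathbb Q_{>0}}$ are inhabited subsets and $d(x,y)\le q+r$ for $x\in S_q$, $y\in S_r$, then some point is at distance at most $q$ from all elements of each $S_q$.
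- A **CTB** is a CMS with numbers $a_n$ such that the $s_k$ with $k<a_n$ form a $2^{-n}$-net.
- $\mathbb N^\bullet$ is the space of decreasing binary sequences. We write $n$ for $1^n0^\infty$ and $\infty$ for $1^\infty$.
- A *finite-type sentence* is a sentence of arithmetic whose quantifiers range over the types built from $\mathbb N$ by products and exponentials.
- Church's thesis **CT** says that every map $\mathbb N\to\mathbb N$ is computable, and $\mathbf{CT}^z$ says the same relative to an oracle $z$. Markov's principle **MP** says that $\exists n.\,\alpha_n=0$ is $\neg\neg$-stable for all binary sequences $\alpha$, and **LPO** says that it is decidable.
- $\mathrm{Eff}$ is the effective topos [10] and $\mathrm{Eff}^z$ its relativization to $z$.

## 1. Formal Balls and Local Connectedness

Under Church's thesis the points of a space may be too few to test covers reliably. We therefore define local connectedness through inductively generated covers.

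### 1.1 Formal Covers

Let $X$ be a CMS. A *formal ball* with centre $i$ and radius $q$ is a pair $b=(i,q)\in\mathcal B:=D\times\mathbb Q_{>0}$. We write $|b|$ for the ball $B(s_i,q)$ and put
$$(j,r)<(i,q)\quad\text{when}\quad d(s_i,s_j)+r<q.$$
This relation is transitive, and $c<b$ implies $|c|\subseteq|b|$. If $x\in|b|$, then $(j,r)<b$ whenever $d(x,s_j)\le r$ and $r$ is small enough.

A *Cauchy filter* is an upper set $F\subseteq\mathcal B$ which contains a ball of every radius, and in which any two members have a common strict lower bound. The map $x\mapsto\{b\mid x\in|b|\}$ is a bijection from $X$ to the Cauchy filters. Its inverse applies completeness to $S_q=\{s_i\mid(i,q)\in F\}$.

A set $H\subseteq\mathcal B$ is *saturated* when it satisfies the following.

- **(S1)** If $c<b$ and $b\in H$, then $c\in H$.
- **(S2)** If, for some rational $\eta>0$, all $c<b$ of radius at most $\eta$ are in $H$, then $b\in H$.

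Let $\operatorname{sat}G$ be the least saturated set containing $G$, and write $b\lhd G$ for $b\in\operatorname{sat}G$. The balls contained in a given subset of $X$ form a saturated set, so
$$b\lhd G\implies|b|\subseteq\bigcup_{c\in G}|c|.\tag{1}$$

We use one standard result, valid in every topos. The saturated sets form the frame of a locale, the *localic completion*, which classifies Cauchy filters, and its generic filter is $b\mapsto[b]:=\operatorname{sat}\{b\}$. See [18] and, for frames presented by covers, [7].

Suppose $X$ lives in a topos over $\mathcal S$ with frame of truth values $\mathbf H$, and $D$ comes from $\mathcal S$. Subsets of $\mathcal B$ are then maps $H\colon\mathcal B\to\mathbf H$. Writing $[\![\varphi]\!]$ for the truth value of $\varphi$, such a map is saturated when

- $H(b)\wedge[\![c<b]\!]\le H(c)$, and
- $u\le H(b)$ whenever $u\wedge[\![c<b]\!]\le H(c)$ for all $c$ of radius at most $\eta$.

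The internal $\operatorname{sat}G$ is the least saturated map above $G$.

**Lemma 1.1.** *Let $h\colon\mathbf H\to\mathbf H'$ be a frame homomorphism which preserves the values $[\![c<b]\!]$. Then $h\circ\operatorname{sat}G\le\operatorname{sat}(h\circ G)$.*

*Proof.* Let $h_*$ be the right adjoint of $h$ and let $H'=\operatorname{sat}(h\circ G)$. Since $h$ preserves meets, transposing the two conditions above shows that $h_*\circ H'$ is saturated. It lies above $G$, hence above $\operatorname{sat}G$. ∎

### 1.2 Locally Connected Spaces

Put $D_b:=\{i\in D\mid s_i\in|b|\}$. For $f\colon D_b\to\mathbb N$ let
$$K_f:=\{c<b\mid f\text{ is constant on }D_c\}.$$

**Definition 1.2.** A map $f\colon D_b\to\mathbb N$ is a *colouring* of $b$ when $b\lhd K_f$. Let $K_b$ be the set of those $c<b$ for which every colouring of $b$ is constant on $D_c$. The CMS $X$ is *locally connected* when $b\lhd K_b$ for all $b$.

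**Proposition 1.3.** *Classically the converse of (1) holds, and Definition 1.2 is equivalent to ordinary local connectedness.*

*Proof.* Suppose $b\notin\operatorname{sat}G$. By (S2) there is a sequence $b>c_1>c_2>\cdots$ outside $\operatorname{sat}G$ with radii tending to $0$. Its centres converge to some $x\in|b|$. If $x\in|c|$ with $c\in G$, then $c_k<c$ for large $k$, contradicting (S1).

It follows that colourings are exactly the restrictions of locally constant maps $|b|\to\mathbb N$. Thus $b\lhd K_b$ says that the quasi-components of $|b|$ are open. In that case they are clopen in $|b|$ and hence connected, so $X$ has a basis of connected sets. Conversely, in a locally connected space the components of every ball are open. ∎

The next criterion supplies examples constructively.

**Proposition 1.4.** *Suppose that for all $b$ and $\delta>0$, every point of $|b|$ is joined to the centre by a finite sequence in $|b|$ with steps shorter than $\delta$. Then $X$ is locally connected.*

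*Proof.* Let $f$ be a colouring of $b$. Let $H$ consist of those $c$ for which $f$ is constant on $D_a$ whenever $a<c$ and $a<b$. Then $H$ contains $K_f$ and satisfies (S1).

For (S2), suppose that all $c'<c$ of radius at most $\eta$ are in $H$, and let $a<c$, $a<b$. Choose a rational $0<\delta\le\eta/2$ such that $(k,2\delta)$ is below both $c$ and $b$ for all $k\in D_a$. Then $(k,2\delta)\in H$, so $f$ is constant on $D_{(k,\delta)}$. Any two points of the dense family in $|a|$ are joined in $|a|$ by a sequence with steps shorter than $\delta$. By finite choice we may move its terms into the dense family. Hence $f$ is constant on $D_a$.

Therefore $b\in H$. Since $f$ was arbitrary, $K_b$ contains every $a<b$, and $b\lhd K_b$ by (S2). ∎

This applies to $\mathbb R^n$, $\mathbb I$, the Hilbert cube and all separable Banach spaces, since their balls are convex. It also applies to complete separable length spaces. Among these is the Urysohn space, whose extension property provides equally spaced points between any two given ones.

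### 1.3 Brouwerian Spaces

**Definition 1.5.** A CMS $X$ in a model of synthetic topology is *Brouwerian* when the following hold.

- **(B1)** Every open subset of $X$ equals $\bigcup_{b\in G}|b|$ for some open $G\subseteq\mathcal B$.
- **(B2)** If $X=\bigcup_{n\in\mathbb N}X_n$ for arbitrary subsets $X_n$, then every point lies in a ball contained in some $X_n$.
- **(B3)** The converse of (1) holds for all $b$ and all subsets $G\subseteq\mathcal B$.

For the Baire space, (B2) is Brouwer's weak continuity principle and (B3) is the pointfree form of bar induction [7].

**Proposition 1.6.** *Let $X$ be Brouwerian.*

1. *$X$ is metrized and overt, and every map from $X$ to a metric space is $\epsilon$-$\delta$-continuous.*
2. *If $X$ is a CTB, then every cover of $X$ by balls has a finite subcover, every map from $X$ to a metric space is uniformly continuous, and $X$ is compact.*

*Proof.* 1. An open subset $G$ of the countable set $\mathcal B$ gives an overt indexing, so $X$ is metrized. The union in (B1) is inhabited if and only if $G$ is, so $X$ is overt. Preimages of balls are open, hence unions of balls.

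2. Fix a cover by balls. Let $H$ consist of those $b$ such that $|c|$ is covered by finitely many of its members for every $c<b$. Then $H$ satisfies (S1) and contains every formal ball lying inside a member of the cover.

For (S2), suppose that all balls below $b=(i,q)$ of radius at most $\eta$ are in $H$, and let $c=(j,r)<b$. Choose $\delta=2^{-n}\le\eta/2$ with $d(s_i,s_j)+r+4\delta<q$. For each $s_k$ in a finite $\delta$-net choose a true alternative in
$$d(s_j,s_k)<r+2\delta\quad\text{or}\quad d(s_j,s_k)>r+\delta.$$
The balls $B(s_k,\delta)$ of the first kind cover $|c|$. For each of them $(k,2\delta)<b$, so $(k,2\delta)\in H$ and $B(s_k,\delta)$ is finitely covered. Thus $b\in H$.

By (B3) we get $H=\mathcal B$, and a finite $1$-net gives a finite subcover of $X$. Uniform continuity follows by covering $X$ with balls of half the radii supplied by continuity.

Finally, let $U=\bigcup_{b\in G}|b|$ with $G$ open. Then
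$$U=X\iff\exists n\ \forall k\in D\cap\mathbb N_{<a_n}\ \exists b\in G.\ (k,2^{-n})<b.$$
For the forward implication, take a finite subcover from the balls strictly below members of $G$. The converse is immediate. The right-hand side is open, so $X$ is compact. ∎

## 2. The Locally Connected Gros Topos

In this section and the next we fix a topos $\mathcal S$ and reason inside it. We use sheaves on an internal site with their forcing relation, and the equivalence between locales in $\operatorname{Sh}(A)$ and locales over $A$ [11, C1.6, C2.4].

### 2.1 The Site

Write $\mathcal O(A)$ for the frame of a locale $A$. We identify opens with open sublocales. An open $v$ is *positive* when every family of opens covering it is inhabited. If a map sends a positive open into $u$, then $u$ is positive.

**Definition 2.1.** We write $v\Subset u$ when $v\le u$, $v$ is positive, and every locale map $u\to\mathbb N$ is constant on $v$. A locale is *locally connected* when every open $u$ is the join of the opens $v\Subset u$.

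This is a weak form of the usual notion, and it is all we need. Since $v\Subset u\le u'$ implies $v\Subset u'$, it can be checked on a basis.

Let $\mathfrak C$ be the category of locally connected sublocales of the countable power of the Sierpiński locale, with all locale maps. It is small. Up to isomorphism it contains every locally connected locale whose frame is countably generated. In particular it contains the one-point locale and the opens of its objects.

We define $\mathcal G=\mathcal G(\mathcal S)$ to be the topos of sheaves on $\mathfrak C$ for the open cover topology.

### 2.2 Arithmetic

For a set $I$, the constant sheaf $\Delta I$ has as sections over $A$ the locale maps from $A$ to the discrete locale $I$. Every section is locally an element of $I$. The natural and rational numbers of $\mathcal G$ are constant sheaves.

**Proposition 2.2.**

1. *For every set $I$, the canonical map $\Delta(\mathbb N^I)\to(\Delta\mathbb N)^{\Delta I}$ is an isomorphism.*
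2. *Let $\varphi$ be a first-order statement about sets, maps, relations and elements of $\mathcal S$, interpreted in $\mathcal G$ through $\Delta$. Then $A\Vdash\varphi$ if and only if positivity of $A$ implies $\varphi$.*
3. *$\mathcal G$ and $\mathcal S$ satisfy the same finite-type sentences.*

*Proof.* 1. A section of the exponential over $A$ is an $I$-indexed family of maps $A\to\mathbb N$. On any $v\Subset A$ they are all constant, with unique values. So the family is locally given by an element of $\mathbb N^I$. Two such elements which give the same family on a positive open are equal, and positive opens cover $A$.

2. Since positive opens cover $A$, the stated condition is equivalent to $1_A\le\bigvee\{1_A\mid\varphi\}$. This settles atomic formulas and falsehood. We continue by induction, conjunction being immediate.

A positive $A$ which forces a disjunction or an existential statement has a positive open forcing one disjunct or one instance. Conversely, if positivity of $A$ implies the statement, then every positive open of $A$ forces it, and so does $A$.

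A positive $A$ which forces $\varphi\Rightarrow\psi$ forces $\psi$ whenever $\varphi$ is true, so the implication is true. Conversely, suppose positivity of $A$ implies $\varphi\Rightarrow\psi$, and let $B\to A$ force $\varphi$. If $B$ is positive, then so is $A$, and $\psi$ follows. Hence $B\Vdash\psi$. Universal quantifiers are treated in the same way, because sections are locally elements.

3. The functor $\Delta$ preserves finite products. By item 1, currying and induction on the finite type $\tau$, it preserves the exponential $\tau^I$ for every set $I$. It therefore preserves the finite types together with application. Now use item 2 for the one-point locale, which is positive. ∎

### 2.3 Open Truth Values

The truth values at stage $A$ form the frame $\Omega(A)$ of closed sieves. For $u\in\mathcal O(A)$ let $\iota u$ be the sieve of maps which factor through $u$. For $S\in\Omega(A)$ let $S^\circ$ be the largest open whose inclusion belongs to $S$.

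A map belongs to a join of closed sieves exactly when it locally belongs to one of them. Hence both operations are frame homomorphisms, and
$$(\iota u)^\circ=u,\qquad\iota(S^\circ)\le S.$$
We define $\Sigma\subseteq\Omega$ to be the image of the sheaf $\mathcal O(-)$ under $\iota$.

**Lemma 2.3.** *$(\mathcal G,\Sigma)$ is a model of synthetic topology, and $\Sigma$ is a dominance.*

*Proof.* Closure under finite meets and countable joins holds because $\iota$ is a frame homomorphism. The dominance axiom holds because an open of an open of $A$ is an open of $A$.

Let $x$ be a real at stage $A$, let $q$ be rational, and put $S=[\![q<x]\!]$. If $g\colon B\to A$ is in $S$, then $B$ is covered by opens $B'$, each forcing $r<x$ for some rational $r>q$. Locatedness gives
$$1_A=S^\circ\vee[\![x<r]\!]^\circ.$$
The part of $B'$ sent into the second open forces falsehood, so it is empty. Thus $g$ factors through $S^\circ$, and $S=\iota(S^\circ)$. The same holds for $x<q$. Finally, $x<y$ is a countable join of meets of such values. ∎

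We identify open truth values with the corresponding opens.

Let $X$ be a CMS at stage $A$. Its index set $D$ locally comes from $\mathcal S$, by Proposition 2.2(1). Our claims are local, so we assume that it comes from $\mathcal S$. The axioms for cuts and pseudometrics are geometric, so applying $(-)^\circ$ to the cuts $d(s_i,s_j)$ gives a pseudometric on $D$ in $\operatorname{Sh}(A)$. It has the same values $[\![c<b]\!]$.

**Lemma 2.4.** *For every $G\colon\mathcal B\to\Omega(A)$ we have $(\operatorname{sat}G)^\circ=\operatorname{sat}(G^\circ)$.*

*Proof.* Lemma 1.1 for $(-)^\circ$ gives one inequality. Lemma 1.1 for $\iota$ gives $\iota\operatorname{sat}(G^\circ)\le\operatorname{sat}(\iota G^\circ)\le\operatorname{sat}G$, which yields the other. ∎

## 3. Metrization Theorems

### 3.1 Generic Points

We continue with a CMS $X$ at stage $A$. Let $p\colon P\to A$ be the locale over $A$ given by the localic completion in $\operatorname{Sh}(A)$. For $w\in\mathcal O(A)$ put
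$$w\cdot b:=p^*w\wedge[b].$$
We need three facts about $P$.

**(P1)** The opens $w\cdot b$ form a basis, and for $G\colon\mathcal B\to\mathcal O(A)$,
$$w\cdot b\le\bigvee_cG(c)\cdot c\iff w\le(\operatorname{sat}G)(b).$$
This restates the description of the frame by saturated sets.

**(P2)** Every open $V\le w\cdot b$ is a join of opens $t\cdot a$ with $t\le w\wedge[\![a<b]\!]$. Indeed, $V$ is a join of opens $t'\cdot a'\wedge w\cdot b$, and the generic filter contains a common lower bound of any two of its members.

**(P3)** For $B\to A$ in $\mathfrak C$, sections $x$ of $X$ over $B$ correspond naturally to maps $x\colon B\to P$ over $A$, with $[\![x\in|b|]\!]=x^*[b]$. Indeed, sections of $X$ are Cauchy filters with values in $\Omega(B)$. By Lemma 2.3 their values are open, so they are exactly the Cauchy filters with values in $\mathcal O(B)$.

In particular every $s_i$ is a section of $p$. If $i$ is the centre of $b$, then $s_i$ maps $w$ into $w\cdot b$.

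**Lemma 3.1.** *If $A$ forces that $X$ is locally connected, then the locale $P$ is locally connected.*

*Proof.* Fix a basic open $w\cdot b$ and put $u_c:=w\wedge[\![c\in K_b]\!]^\circ$. Since $A\Vdash b\lhd K_b$, Lemma 2.4 and (P1) give
$$w\cdot b=\bigvee_cu_c\cdot c=\bigvee_c\ \bigvee_{v\Subset u_c}v\cdot c.$$
It suffices to prove $v\cdot c\Subset w\cdot b$ for $v\Subset u_c$. Let $i$ be the centre of $c$. The open $v\cdot c$ is positive because $s_i$ maps $v$ into it.

Take any locale map $F\colon w\cdot b\to\mathbb N$. At stage $w$ define $f\colon D_b\to\mathbb N$ by
$$[\![f(j)=m]\!]:=s_j^*F^{-1}(m).$$
For fixed $j$ these opens are disjoint and have join $w\wedge[\![j\in D_b]\!]$, so $f$ is well defined.

- *$w$ forces that $f$ is a colouring of $b$.*

  By (P2), $w\cdot b$ is covered by opens $t\cdot a$ with $t\le w\wedge[\![a<b]\!]$, each contained in some $F^{-1}(m)$. Pulling this containment back along all the $s_j$ shows that $t$ forces $f$ to have the value $m$ on $D_a$. Thus $t\Vdash a\in K_f$. By (P1) and Lemma 2.4, $w\Vdash b\lhd K_f$.

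- *For some $n$, the open $v$ forces that $f$ has the value $n$ on $D_c$.*

  Since $u_c\Vdash c\in K_b$, the first item shows that $u_c$ forces $f$ to be constant on $D_c$. Its value is the map $F\circ s_i\colon u_c\to\mathbb N$. This map is constant on $v$ because $v\Subset u_c$.

- *$F$ has the value $n$ on $v\cdot c$.*

  By (P2), $v\cdot c$ is covered by opens $t\cdot a$ with $t\le v\wedge[\![a<c]\!]$, each contained in some $F^{-1}(m)$. If $j$ is the centre of $a$, then $t$ forces $j\in D_c$ and $f(j)=m$. Hence $m=n$ or $t=0$. ∎

The frame of $P$ is generated by that of $A$ and the countably many $[b]$. So when $X$ is locally connected we may regard $P$ as an object of $\mathfrak C$. By (P3) its identity map is a section $\xi$ of $X$, the *generic point*. Every section of $X$ is a restriction of $\xi$ along a map over $A$.

### 3.2 Metrization and Conservativity

**Theorem 3.2.** *For every topos $\mathcal S$, it holds in $\mathcal G(\mathcal S)$ that all locally connected CMSs are Brouwerian.*

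*Proof.* Let $X$ be a locally connected CMS at an arbitrary stage $A$. This hypothesis persists at later stages, so we may assume that the remaining data are also given at $A$.

- **(B1)** Let $U\subseteq X$ be open. Then $V=[\![\xi\in U]\!]$ is an open of $P$. Let $G(b)$ be the largest $w$ with $w\cdot b\le V$. This defines an open subset of $\mathcal B$ at stage $A$, and $V=\bigvee_bG(b)\cdot b$. Thus $P$ forces
  $$\xi\in U\iff\exists b\in G.\ \xi\in|b|.$$
  By restriction the same holds for every section of $X$.

- **(B2)** The locale $P$ is covered by opens $w\cdot b$, each forcing $\xi\in X_n$ for some $n$. Every section of $|b|$ at a stage over $w$ factors through $w\cdot b$, so $w\Vdash|b|\subseteq X_n$. Hence $P$ forces that $\xi$ lies in a ball contained in some $X_n$. Again this passes to all sections.

- **(B3)** Suppose $A\Vdash|b|\subseteq\bigcup_{c\in G}|c|$. Working locally, we take $b$ constant. Then $[b]$ is covered by opens $t\cdot a$, each forcing $c\in G$ and $\xi\in|c|$ for some $c$. The second statement means $t\cdot a\le[c]$. Restricting the first along the section $t\to t\cdot a$ given by the centre of $a$, we get $t\le G^\circ(c)$. Therefore
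  $$[b]\le\bigvee_cG^\circ(c)\cdot c,$$
  and $A\Vdash b\lhd G$ by (P1) and Lemma 2.4. ∎

Let $\mathbf B$ be the theory in intuitionistic higher-order arithmetic, with a constant $\Sigma$, which states that $\Sigma$ is a dominance giving a model of synthetic topology and that all locally connected CMSs are Brouwerian.

**Theorem 3.3.** *Let $T$ be any set of finite-type sentences. Every finite-type sentence provable from $T+\mathbf B$ in intuitionistic higher-order arithmetic is provable from $T$ alone. In particular, $T+\mathbf B$ is consistent whenever $T$ is.*

*Proof.* Let $\mathcal S$ be the syntactic topos of $T$, in which exactly the theorems of $T$ hold [13]. By Proposition 2.2, Lemma 2.3 and Theorem 3.2, $\mathcal G(\mathcal S)$ satisfies $T+\mathbf B$. Its finite-type consequences hold in $\mathcal S$, again by Proposition 2.2. ∎

We also need to know that local connectedness passes from the base to $\mathcal G$. For a CMS $X$ in $\mathcal S$ and a topos $\mathcal F$ over $\mathcal S$, let $X^{\mathcal F}$ be the completion in $\mathcal F$ of the inverse image of the pseudometric space $D$. For example, $\mathbb R^{\mathcal F}$ is the Dedekind line of $\mathcal F$.

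**Lemma 3.4.** *If $X$ is locally connected in $\mathcal S$, then $X^{\mathcal G}$ is locally connected.*

*Proof.* For $G\subseteq\mathcal B$ in $\mathcal S$ we have $\operatorname{sat}(\Delta G)=\Delta(\operatorname{sat}G)$. One inclusion is Lemma 1.1. The other holds because $\Delta(\operatorname{sat}G)$ is saturated, by Proposition 2.2(2).

By Proposition 2.2, a colouring $f$ of $b$ in $\mathcal G$ is given, on a cover by positive opens, by maps $f_0\colon D_b\to\mathbb N$ of $\mathcal S$, and there $K_f=\Delta K_{f_0}$. By the preceding paragraph each $f_0$ is a colouring in $\mathcal S$. Hence the set $K_b$ of $\mathcal G$ contains $\Delta K_b$, and $b\lhd\Delta K_b$. ∎

## 4. Models

We now specialize the base. The table compares the resulting models with the two realizability models of [14, Chapter 5]. A dot means that the statement holds and a blank that it fails. The last two entries of the last row follow from Proposition 5.2.

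| | RUSS | INT⁺ | $\mathcal G(\mathrm{Set})$ | $\mathcal G(\mathrm{Eff})$ |
|---|:-:|:-:|:-:|:-:|
| Church's thesis | • | | | • |
| LPO | | | • | |
| countable choice | • | • | | |
| decidable fan principle | | • | • | |
| Heine–Borel for $\mathbb I$ | | • | • | • |
| $\mathbb R$, Hilbert cube and Urysohn space metrized | | • | • | • |
| $\mathbb N^\bullet$ metrized | | • | | |

Countable choice fails in both new models because their Cauchy reals are locally constant, while the generic real is not.

### 4.1 Number Realizability

**Theorem 4.1.** *The topos $\mathcal G(\mathrm{Eff})$ is a nontrivial model of synthetic topology in which the following hold.*

1. *Church's thesis, Markov's principle, and every other finite-type sentence valid in $\mathrm{Eff}$.*
2. *Every locally connected CMS is metrized and overt, and all maps from it to metric spaces are $\epsilon$-$\delta$-continuous.*
3. *Every locally connected CTB, in particular $\mathbb I$ and the Hilbert cube, is compact and has the Heine–Borel property. All maps from it to metric spaces are uniformly continuous.*

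*Proof.* Combine Propositions 1.4, 1.6 and 2.2 with Theorem 3.2. ∎

Church's thesis implies that there are countably many countable subsets of $\mathbb N$. Thus two of the three axioms of Russian constructivism in [14, §5.2] hold in full. The third, countable choice, holds for finite-type formulas.

Kleene's tree is still present in this model. The next proof shows what becomes of the singular cover built from it, and identifies a cost which every such model must pay.

**Proposition 4.2.** *Assume* **CT** *and that $\mathbb I$ and $\mathbb R$ are Brouwerian. Then it is false that $x\ne0$ implies $|x|>0$ for all reals $x$. Consequently not all open truth values are $\neg\neg$-stable, and $\mathbb R$ is not Hausdorff in the sense of [14] (with the open truth values as test values).*

*Proof.* Kleene's tree $T$ is a decidable binary tree with arbitrarily long nodes which every computable sequence leaves [5]. Let $I_\sigma$ be the closed intervals of the middle-thirds construction. Let $(J_k)$ enumerate all the open middle thirds, together with the open $3^{-|\sigma|-1}$-neighbourhoods of the $I_\sigma$ with $\sigma\notin T$. A finite subfamily misses the endpoints of $I_\sigma$ for any sufficiently long $\sigma\in T$. By Proposition 1.6, the $J_k$ do not cover $\mathbb I$.

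Put $h(x)=\sum_k2^{-k}d(x,\mathbb R\setminus J_k)$, so that $h(x)>0$ exactly when $x$ is in some $J_k$. Suppose $x\in\mathbb I$ and $h(x)=0$. If $x\in I_\sigma$, cotransitivity places $x$ in exactly one of $I_{\sigma0}$ and $I_{\sigma1}$. Unique choice yields a binary sequence. By **CT** it leaves $T$, which puts $x$ in some $J_k$, a contradiction. So $h(x)\ne0$ for all $x\in\mathbb I$, although $h$ is not everywhere positive on $\mathbb I$.

Stability of open truth values would give the refuted implication directly. If $\mathbb R$ were Hausdorff, then $\{x\mid x\neq0\}$ would be open, hence a union of balls, and the implication would follow again. ∎

By Markov's principle, the intervals $J_k$ do cover the Cauchy reals of $\mathbb I$ in $\mathcal G(\mathrm{Eff})$.

### 4.2 Computable Maps

Consider a classical CMS in which $D$ and the distances $d(s_i,s_j)$ are computable from $z$. It determines a CMS in $\mathrm{Eff}^z$ with the same formal balls. Let $W_e$ be the $e$-th $z$-enumerable subset of $\mathcal B$. Let $\operatorname{Cov}(e,b)$ be the $\neg\neg$-stable predicate which says that the balls in $W_e$ cover $|b|$ in the classical space.

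**Lemma 4.3.** *In $\mathrm{Eff}^z$, for all $b$ and all $G\subseteq\mathcal B$,*
$$b\lhd G\iff\exists e.\ W_e\subseteq G\wedge\operatorname{Cov}(e,b).$$

*Proof.* ($\Rightarrow$) The right-hand side defines a set of balls which contains $G$ and satisfies (S1). A realizer of the hypothesis of (S2) computes a suitable index, with its realizer, for each member of the enumerable set of small balls below $b$. The union of the indexed sets works for $b$.

($\Leftarrow$) Suppose we have realizers showing that $H$ is saturated and contains $W_e$. By the recursion theorem, define a program $\rho$ which takes a sequence $b=c_0>\dots>c_t$ and is to realize $c_t\in H$.

The program runs for $t$ steps each test "$c\in W_e$ and $c_k<c$", with $k\le t$ and $c$ among the first $t$ balls. If a test succeeds, it applies the realizer of (S1). Otherwise it applies the realizer of (S2), with $\eta=2^{-t}$, to the program $c\mapsto\rho(c_0,\dots,c_t,c)$.

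The tree of these calls has no infinite branch. Along such a branch the centres would converge classically to a point of $|b|$. That point lies in a ball $c\in W_e$, so $c_k<c$ for some $k$, and a test would eventually succeed. By well-founded induction, $\rho(b)$ realizes $b\in H$. ∎

Although $\mathcal G(\mathrm{Eff})$ is built from Type I computability, its maps are those of Type II computability [19].

**Theorem 4.4.** *Let $X$ and $Y$ be computable CMSs, with $X$ locally connected in $\mathrm{Eff}$. The morphisms $X^{\mathcal G}\to Y^{\mathcal G}$ in $\mathcal G(\mathrm{Eff})$ correspond bijectively to the total Type II computable maps between the classical spaces $X$ and $Y$.*

*Proof.* Let $(t_j)$ be the dense family of $Y$. Call a computably enumerable set $R$ of triples $(c,j,q)$ an *approximation* when

- for each rational $q>0$, the balls $c$ occurring with $q$ cover the classical $X$, and
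- $d(t_j,t_{j'})\le q+q'$ whenever $(c,j,q),(c',j',q')\in R$ and $D_c$ meets $D_{c'}$.

Applying completeness to $S_q=\{t_j\mid(c,j,q)\in R,\ x\in|c|\}$ defines a map $f_R$. Classically these are exactly the Type II computable maps. Indeed, $f_R$ is computed by searching $R$, and for a computable map we obtain $R$ by enumerating the preimages of balls.

The same definition works in $\mathcal G$. The first condition transfers by Lemmas 4.3 and 1.1. The second is a true negative statement, so it holds in $\mathrm{Eff}$ and hence in $\mathcal G$. In both settings, evaluation at the points $s_k$ shows that $f_R=f_{R'}$ if and only if $R\cup R'$ is an approximation.

Finally, let $f$ be any morphism. In $\mathrm{Eff}$ form the set $G$ of triples $(c,j,q)$ for which $f(|c|)\subseteq B(t_j,q)$ is forced at the terminal stage. By (B2), (B3) and Lemma 2.4,
$$b\lhd\{c\mid\exists j.\,(c,j,q)\in G\}$$
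holds in $\mathrm{Eff}$ for all $b$ and $q$. Lemma 4.3 and countable choice in $\mathrm{Eff}$ give an enumerable $R\subseteq G$ satisfying the first condition. The second condition and $f=f_R$ follow from $R\subseteq G$. ∎

## 5. Necessity of Local Connectedness

We first isolate a positive form of the failure of local connectedness, which can be used inside any model.

**Definition 5.1.** A CMS *splinters* when there are a formal ball $b$, points $x_n\to x$ in $|b|$, and a map $g\colon|b|\to\mathbb N^\bullet$ with $g(x_n)=n$ and $g(x)=\infty$.

The space $\mathbb N^\bullet$ splinters. So do the Cantor and Baire spaces, through their retractions onto it.

The part of the next proof which concerns Church's thesis is Friedberg's argument [8]. It appears for $\mathbb N^\bullet$ in [2, 14], and we use it in the style of [9].

**Proposition 5.2.** *If a weakly metrized CMS splinters, then* **LPO** *is false, and $\mathbf{CT}^z$ is false for every $z\in\mathbb N^{\mathbb N}$.*

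*Proof.* We claim that every open $F\subseteq\mathbb N^\bullet$ containing $\infty$ contains all sufficiently large $n$. Choose $c<b$ with $x\in|c|$ and put $U=\{y\in|c|\mid g(y)\in F\}$. By cotransitivity every $y$ satisfies $y\in|b|$ or $y\notin|c|$, and in both cases $y\in U$ is an open truth value. Thus $U$ contains a ball around $x$, and with it all $x_n$ for large $n$. This proves the claim.

Under **LPO** the set $\{\infty\}$ is decidable, hence open, contrary to the claim.

Assume $\mathbf{CT}^z$. Call $n$ *simple* when some program $e$ with $2e<n$, using the oracle $z$, returns $1$ on the inputs below $n$ and $0$ on $n$. This condition is semidecidable. Let
$$F:=\{\alpha\in\mathbb N^\bullet\mid\forall n.\ \alpha=n\Rightarrow n\text{ is simple}\}.$$
If $e$ computes $\alpha$, the clauses with $n>2e$ hold automatically. The finitely many others have decidable premises and open conclusions. So $F$ is open, and it contains $\infty$.

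Each program witnesses the simplicity of at most one number. For $m\ge1$, the $2m+1$ numbers from $m$ to $3m$ have at most $2m$ possible witnesses, so they are not all in $F$. This contradicts the claim. ∎

The final theorem is stated in the classical metatheory. "For all sufficiently strong $z$" means for all $z$ which compute some fixed oracle. That oracle computes in particular $D$ and the distances $d(s_i,s_j)$.

**Theorem 5.3.** *Let $X$ be a Polish space with any complete metric and dense sequence. The following are equivalent.*

1. *$X$ is locally connected.*
2. *$X^{\mathcal F}$ is metrized in some nontrivial model $\mathcal F$ over $\mathrm{Set}$ which satisfies* **LPO**.
3. *For all sufficiently strong $z$, the space $X^{\mathcal F}$ is metrized in some nontrivial model $\mathcal F$ over $\mathrm{Eff}^z$ which satisfies $\mathbf{CT}^z$.*

*In items 2 and 3, "metrized" may be replaced by "weakly metrized" or by "Brouwerian".*

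*Proof.*

- **(1 ⇒ 2)** Take $\mathcal F=\mathcal G(\mathrm{Set})$. It satisfies **LPO** by Proposition 2.2. The space $X^{\mathcal F}$ is Brouwerian by Proposition 1.3, Lemma 3.4 and Theorem 3.2.

- **(1 ⇒ 3)** Let $z$ also compute the classical sets $K_b$, uniformly in $b$. By the forward implication of Lemma 4.3, a colouring in $\mathrm{Eff}^z$ is classically a colouring. It is therefore constant on $D_c$ for every $c$ in the classical $K_b$. Constancy is a negative statement, so it is uniformly realized.

  Hence the set $K_b$ of $\mathrm{Eff}^z$ contains the classical one. The latter covers $b$ in $\mathrm{Eff}^z$, by the backward implication of Lemma 4.3. So $X$ is locally connected in $\mathrm{Eff}^z$, and $\mathcal F=\mathcal G(\mathrm{Eff}^z)$ works as before.

- **(2 ⇒ 1) and (3 ⇒ 1)** Suppose $X$ is not locally connected. By the proof of Proposition 1.3, some $|b|$ contains a point $x$ which is not interior to its quasi-component in $|b|$. We can therefore choose clopen subsets
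  $$|b|=V_{-1}\supseteq V_0\supseteq V_1\supseteq\cdots$$
  of $|b|$, all containing $x$, and points $x_n\in V_{n-1}\setminus V_n$ with $d(x,x_n)<2^{-n}$. Put
  $$G_n^1:=\{c<b\mid|c|\subseteq V_n\},\qquad G_n^0:=\{c<b\mid|c|\cap V_n=\emptyset\}.$$
  These are disjoint lower sets, and $G^1_{n+1}\subseteq G^1_n$.

  Let $z$ also compute these sets and the points $x,x_n$, uniformly in $n$. Then $b\lhd G_n^0\cup G_n^1$ holds for all $n$ in $\mathrm{Set}$ by Proposition 1.3, and in $\mathrm{Eff}^z$ by Lemma 4.3. By Lemma 1.1 it holds in every topos $\mathcal F$ over either base. The properties just listed are geometric, so they hold in $\mathcal F$ too.

  By (1), every $y\in|b|$ in $\mathcal F$ lies in a ball from $G_n^0$ or in one from $G_n^1$. It cannot do both, since two such balls would have a common lower bound. Let $g(y)_n\in\{0,1\}$ record which case occurs. Then $g$ maps $|b|$ to $\mathbb N^\bullet$, with $g(x)=\infty$ and $g(x_n)=n$.

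  Thus $X^{\mathcal F}$ splinters. If it is weakly metrized and $\mathcal F$ satisfies **LPO** or $\mathbf{CT}^z$, then $\mathcal F$ is trivial by Proposition 5.2. ∎

In [14, §4.3], metrization is transferred from the Urysohn space to all CMSs, and from the Hilbert cube to all CTBs, assuming that strongly located subsets are subspaces.

**Corollary 5.4.** *This assumption cannot be omitted from either transfer theorem.*

*Proof.* In $\mathcal G(\mathrm{Eff})$ the Urysohn space and the Hilbert cube are metrized by Theorem 4.1. The CTB $\mathbb N^\bullet$ is not, by Proposition 5.2. ∎

Theorem 5.3 concerns metrization. The Heine–Borel property alone can hold for spaces which splinter, as it does for $\mathbb N^\bullet$, and we do not determine its boundary here.

## Bibliography

1. M. Barr and R. Paré. Molecular toposes. *J. Pure Appl. Algebra* 17, 1980.
2. A. Bauer and D. Lešnik. Metric spaces in synthetic topology. *Ann. Pure Appl. Logic* 163, 2012.
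3. A. Bauer and P. Taylor. The Dedekind reals in abstract Stone duality. *Math. Structures Comput. Sci.* 19, 2009.
4. M. Beeson. Constructivity, computability, and the continuum. In *Essays on the Foundations of Mathematics and Logic*. Polimetrica, 2005.
5. D. Bridges and F. Richman. *Varieties of Constructive Mathematics*. Cambridge University Press, 1987.
6. M. P. Fourman. Continuous truth I: non-constructive objects. In *Logic Colloquium '82*. North-Holland, 1984.
7. M. P. Fourman and R. J. Grayson. Formal spaces. In *The L. E. J. Brouwer Centenary Symposium*. North-Holland, 1982.
8. R. M. Friedberg. Un contre-exemple relatif aux fonctionnelles récursives. *C. R. Acad. Sci. Paris* 247, 1958.
9. M. Hoyrup and C. Rojas. On the information carried by programs about the objects they compute. *Theory Comput. Syst.* 61, 2017.
10. J. M. E. Hyland. The effective topos. In *The L. E. J. Brouwer Centenary Symposium*. North-Holland, 1982.
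11. P. T. Johnstone. *Sketches of an Elephant: A Topos Theory Compendium*. Oxford University Press, 2002.
12. T. Kawai and G. Sambin. The principle of pointfree continuity. *Log. Methods Comput. Sci.* 15(1), 2019.
13. J. Lambek and P. J. Scott. *Introduction to Higher Order Categorical Logic*. Cambridge University Press, 1986.
14. D. Lešnik. *Synthetic Topology and Constructive Metric Spaces*. PhD thesis, University of Ljubljana, 2010; arXiv version, 2021.
15. I. Moerdijk. Heine–Borel does not imply the fan theorem. *J. Symbolic Logic* 49, 1984.
16. F. Richman. Real numbers and other completions. *Math. Log. Q.* 54, 2008.
17. M. Shulman. Brouwer's fixed-point theorem in real-cohesive homotopy type theory. *Math. Structures Comput. Sci.* 28, 2018.
18. S. Vickers. Localic completion of generalized metric spaces I. *Theory Appl. Categ.* 14, 2005.
19. K. Weihrauch. *Computable Analysis*. Springer, 2000.
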